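\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}

\begin{document}
\begin{center}
{\Large Canonical Embeddings of Hypersurfaces in Abelian Varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The subject of this article is the canonical map of a smooth ample
hypersurface $X$ in a complex abelian variety $A$ of dimension $g\geq 2$.
Put $L={\cal O}_A(X)$. Let $(d_1,\dots,d_g)$, where $d_1|\dots|d_g$, be the
type of $L$, and let $d=d_1\cdots d_g=h^0(A,L)$ be its Pfaffian. If $X$ is
the zero set of a theta-function $f$, then the canonical system of $X$ is
spanned by the sections of $L$ and the derivatives
$\partial_1f,\dots,\partial_gf$. It maps $X$ to $\PP^{g+d-2}$. The pairs
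$(A,X)$ of a given type form an irreducible family, and the word ``general''
refers to a nonempty Zariski open part of a family.

Catanese and Cesarano~[1] proved that the canonical map of a general $X$ is
birational for $d\geq 2$, and that for $g\geq 3$ it is never an embedding if
$d\leq g$. They conjectured that for a general pair it is an embedding as
soon as $d\geq g+1$. We prove this for the type $(1,\dots,1,d)$ in all
dimensions, and for some further types.

\medskip
{\bf Theorem~1.} {\sl
If $d_g\geq g+1$, then the canonical map of $X$ is an embedding for a general
pair $(A,X)$ of type $(d_1,\dots,d_g)$. In particular, for $g\geq 3$ a general
hypersurface of type $(1,\dots,1,d)$ is canonically embedded if and only if
$d\geq g+1$.
}
\medskip

This settles the conjecture for every square-free $d$, and in each dimension
for all but finitely many types. The remaining types are those with
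$d_g\leq g<d$, and we do not prove the conjecture for them.

For $d=g+1$ we obtain, in every dimension $n=g-1$, smooth canonically embedded
varieties of degree $(n+2)!$ in $\PP^{2n+1}$.

The conjecture was suggested by Cesarano's proof~[2] for $g=3$ and the type
$(1,2,2)$. It holds trivially when $L$ is very ample, and Debarre, Hulek, and
Spandaw~[3] showed that a general $L$ of type $(1,\dots,1,d)$ is very ample
for $d>2^g$. For $g<d\leq 2g$, however, $L$ is never very ample, and the
derivatives of $f$ have to separate the points that the sections of $L$
identify.

We therefore need to describe these points. For a general $(A,L)$ of type
$(1,\dots,1,d)$ with $d>g$, the system $|L|$ defines a finite morphism
$\varphi:A\to\PP^{d-1}$ (see~[3]). Put
$$
\cP=\{(x,y)\in A\times A:\ x\neq y,\ \varphi(x)=\varphi(y)\},
$$
$$
\cR=\{(x,[\xi])\in A\times\PP^{g-1}:\ d\varphi_x(\xi)=0\}.
$$
A set of negative dimension is understood to be empty.

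\medskip
{\bf Theorem~2.} {\sl
Let $(A,L)$ be general of type $(1,\dots,1,d)$, $d>g$. Then $\cR$ is smooth of
pure dimension $2g-d$, and after removing finitely many points $\cP$ is smooth
of pure dimension $2g+1-d$. If $g\geq 3$ and $d\leq 2g+1$, then the
ramification locus of $\varphi$ has dimension $2g-d$, and $\varphi$ is an
embedding outside a closed set of dimension $2g+1-d$.
}
\medskip

The last assertion is the conjecture of Debarre, Hulek, and Spandaw
[3, Conjecture~4] in the whole range $g<d\leq 2g+1$ in which it predicts double
points. They proved the corresponding lower bounds, and also that $\varphi$ is
birational for $d\geq g+2$. Iyer~[4] showed that their conjecture fails for
$d=2g+2$, so the finitely many exceptional points in Theorem~2 can really
occur.

One step of the proof resembles Mironov's work~[5] on the Baker--Akhiezer
modules of Nakayashiki~[6]. There a space of vector theta-functions is shown to
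be spanned by derivatives, through a dimension count that works because
certain translates of a theta-divisor are in general position. Our spanning statement is
Theorem~3: the values and first derivatives of a vector theta-function at two
points with the same image span the whole space, with finitely many
exceptions. To prove it, we expand this function in translates of an elliptic
theta-function by points in general position, and count zeros. The expansion
is taken from~[3], where a different limit of it is studied. The use of the
heat equation in Lemma~5 goes back to Andreotti and Mayer~[7].

Section~2 contains the expansion and three elementary lemmas. In Section~3 we
prove Theorem~3 and deduce Theorems~2 and~1 from it.

\section{Theta-Functions and Their Translates}

Here we fix notation, describe curves in a simple abelian variety (Lemma~1),
and introduce a degenerating family of period matrices. Lemmas~2 and~3 will
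control the leading terms of the theta-series in this family. Until the last
step of Section~3 the type is $(1,\dots,1,d)$ with $d\geq g+1$.

Let $Z$ be a symmetric $(g\times g)$-matrix with ${\rm Im}\,Z>0$. Put
$D={\rm diag}(1,\dots,1,d)$ and $A=A_Z=\C^g/(Z\Z^g+D\Z^g)$. Write
$\langle m,x\rangle=\sum m_jx_j$, and let $e_1,\dots,e_g$ be the standard
basis. The functions
$$
\theta_k(x)=\sum_{m\in\Z^g+ke_g/d}
\exp\bigl(\pi i\langle m,Zm\rangle+2\pi i\langle m,x\rangle\bigr),
\quad k=0,\dots,d-1,
$$
form a column $\Theta(x)\in\C^d$ such that
$$
\Theta(x+Zp+Dq)=\exp\bigl(-\pi i\langle p,Zp\rangle-2\pi i\langle p,x\rangle\bigr)
\Theta(x),\quad p,q\in\Z^g. \eqno{(1)}
$$
They are a basis of sections of a line bundle $L$ of type $(1,\dots,1,d)$.
Up to a translation of $L$, every pair of this type arises in this way, and
$A_Z$ is simple for $Z$ outside a countable union of proper analytic
subsets~[8]. We write sections of $L$ as $s\Theta$, where $s$ is a row, and
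denote a point of $A$ and its lift to $\C^g$ by the same letter.

Each $x\in\C^g$ has {\it real coordinates} $p,q\in\R^g$ defined by $x=Zp+Dq$.
Since $p=({\rm Im}\,Z)^{-1}{\rm Im}\,x$, the coordinate $p_g$ is the imaginary
part of a nonzero linear form. It defines a map $p_g:A\to\R/\Z$.

\medskip
{\bf Lemma~1.} {\sl
Suppose that $A$ is simple, $|L|$ has no base points, and $\Gamma\subset A$ is
an irreducible compact curve. Then

{\rm (a)} $p_g(\Gamma)=\R/\Z$;

{\rm (b)} if $\varphi(x+a)=\varphi(x)$ for all $x\in\Gamma$, then $a$ is a
torsion point;

{\rm (c)} there is no $\xi\neq0$ such that $(x,[\xi])\in\cR$ for all
$x\in\Gamma$.
}
\medskip

{\sc Proof.}
Let $\widetilde\Gamma$ be the normalization of $\Gamma$. Its Jacobian maps
onto $A$. Hence no nonzero holomorphic $1$-form on $A$ vanishes on
$\widetilde\Gamma$, and the map
${\rm Pic}^0(A)\to{\rm Pic}^0(\widetilde\Gamma)$ has finite kernel.

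(a) If $p_g$ omits a value, it lifts to a real harmonic function on
$\widetilde\Gamma$, which must be constant. Then the differential of the
corresponding linear form vanishes on $\widetilde\Gamma$, which is impossible.

(b) The bundle $L$ and its translate by $a$ have the same pull-back to
$\widetilde\Gamma$. So $a$ lies in the finite kernel of
$A\to{\rm Pic}^0(A)\to{\rm Pic}^0(\widetilde\Gamma)$. (This argument is
in~[3].)

(c) Suppose that $\partial_\xi\Theta(x)=\alpha(x)\Theta(x)$ over $\Gamma$.
By~(1), the function $\alpha(x)+2\pi i\langle p(x),\xi\rangle$ is single-valued
on $\widetilde\Gamma$. It is harmonic, and so constant. Applying
$\bar\partial$ and conjugating, we find that the form
$\langle dx,({\rm Im}\,Z)^{-1}\bar\xi\rangle$ vanishes on $\widetilde\Gamma$, a
contradiction. \hfill$\square$

\medskip
Fix a positive definite form $B(n)=\langle n,\widehat Bn\rangle$ on $\R^{g-1}$
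whose coefficients $\widehat B_{jk}$, $j\leq k$, are linearly independent over
$\Q$. Fix also $U\in\R^{g-1}$ such that $1,U_1,\dots,U_{g-1}$ are linearly
independent over $\Q$. For $t>0$ put
$$
Z_t=\begin{pmatrix} it\widehat B/\pi & U\\ U^{\top} & i\end{pmatrix}.
$$
Write $x=(z,w)$ with $z\in\C^{g-1}$, $w\in\C$. Summing first over $m_g$, we
obtain for $Z=Z_t$
$$
\Theta(x)=\sum_{n\in\Z^{g-1}}c_n\,\vartheta(w_n),\quad
c_n=e^{-tB(n)+2\pi i\langle n,z\rangle},\quad w_n=w+\langle n,U\rangle.
\eqno{(2)}
$$
Here $\vartheta$ is the column with components
$$
\vartheta_k(w)=\sum_{l\in\Z+k/d}\exp(-\pi l^2+2\pi ilw).
$$
These do not depend on $t$, and are a basis of sections of a line bundle of
degree $d$ on the elliptic curve $E=\C/(d\Z+i\Z)$. By the choice of $U$, the
points $w_n$ are distinct on $E$.

Let $\Sigma=\sum\mu_PP$ be a divisor on $E$ with $\mu_P\in\{1,2\}$, and choose
lifts of its points to $\C$. A {\it relation on} $\Sigma$ is a collection of
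functionals
$$
l_P(\psi)=a_P\psi(P)+a'_P\psi'(P),\quad a'_P=0\ \hbox{ if }\ \mu_P=1,
$$
not all zero, such that $\sum_Pl_P(\vartheta)=0$.

\medskip
{\bf Lemma~2.} {\sl
If there is a relation on $\Sigma$, then $\deg\Sigma\geq d$. If, moreover, a
nonzero section $\sigma=s\vartheta$ vanishes on $\Sigma$, then
$l_P(\sigma')=c\mu_P$ for all $P$, with a constant $c\neq0$.
}
\medskip

{\sc Proof.}
By the Riemann--Roch theorem, a divisor of degree less than $d$ imposes
independent conditions on the sections. This gives the first assertion. In the
second case $\Sigma$ has degree $d$ and is the divisor of $\sigma$, and the
relation on it is unique up to a factor. The residue theorem for the elliptic
functions $\vartheta_k/\sigma$ shows that
$l_P(\psi)=c\,{\rm Res}_P(\psi/\sigma)$. It remains to take $\psi=\sigma'$.
\hfill$\square$

\medskip
For $r=1$ the next lemma is Voronoi's classical observation that the Delaunay
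cells of a generic quadratic form are simplices.

\medskip
{\bf Lemma~3.} {\sl
Let $S=S_1\cup\dots\cup S_r\subset\Z^{g-1}$ be a finite set such that each
$S_j$ is disjoint from the affine span of $S_1\cup\dots\cup S_{j-1}$. Suppose
that $B|_S$ is the sum of a real affine function and a function constant on
each $S_j$. Then each $S_j$ is affinely independent, and every function on $S$
is the sum of an affine function and a function constant on each $S_j$.
}
\medskip

{\sc Proof.}
Let $W\subset\Q^S$ be spanned by the rational affine functions and the
characteristic functions of the $S_j$. A rational linear functional that
vanishes on $W$ vanishes on $B|_S$. The coefficients of $B$ are independent
over $\Q$, so it vanishes on every monomial $n_jn_k$. Thus $W$ contains all
rational polynomials of degree at most~2.

It follows that the affine functions on $S_j$ form an algebra. This algebra
contains $1$ and separates points, so it consists of all functions on $S_j$.
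Hence $S_j$ is affinely independent.

Choose a rational affine function $k$ that vanishes on
$S_1\cup\dots\cup S_{j-1}$ and has no zeros on $S_j$. The products of $k$ with
affine functions lie in $W$, vanish on $S_1\cup\dots\cup S_{j-1}$, and take
arbitrary values on $S_j$. Since this holds for every $j$, we have $W=\Q^S$.
\hfill$\square$

\section{Double Points and Canonical Maps}

We first state the spanning theorem (Theorem~3), verify most of it for the
matrices $Z_t$ (Lemma~4), and pass to a general $Z$. Theorem~2 follows at once.
Theorem~1 then follows by a dimension count, except for pairs of points that
differ by a torsion point. Such pairs are excluded in Lemma~5.

Suppose that $|L|$ has no base points. Let $T(x)\subset\C^d$ be the span of
$\Theta(x),\partial_1\Theta(x),\dots,\partial_g\Theta(x)$. For $(x,y)\in\cP$
put
$$
T(x,y)=T(x)+T(y).
$$
For $(x,[\xi])\in\cR$ there is a unique number $\alpha$ with
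$\partial_\xi\Theta(x)=\alpha\Theta(x)$, and we put
$$
T(x,\xi)=T(x)+\sum_{j=1}^g\C\,(\partial_\xi-\alpha)\partial_j\Theta(x).
$$
By~(1), these spaces do not depend on the lifts of $x$ and $y$.

\medskip
{\bf Theorem~3.} {\sl
For a general $(A,L)$ the system $|L|$ has no base points, $T(x,\xi)=\C^d$ at
every point of $\cR$, and $T(x,y)=\C^d$ at all but finitely many points of
$\cP$.
}
\medskip

Call a point $(p,q)\in\R^g\times\R^g$ {\it admissible} if the number
$$
\beta(p,q)=p_1U_1+\dots+p_{g-1}U_{g-1}+ip_g+dq_g
$$
does not lie in the group generated by $U_1,\dots,U_{g-1},i,d$. This number is
the last coordinate of $Z_tp+Dq$.

\medskip
{\bf Lemma~4.} {\sl
Let $\Omega$ be a compact set of admissible points. For $Z=Z_t$ with $t$ large
enough,

{\rm (a)} $|L|$ has no base points;

{\rm (b)} $T(x,y)=\C^d$ for all $(x,y)\in\cP$ with $y-x=Zp+Dq$,
$(p,q)\in\Omega$;

{\rm (c)} $T(x,\xi)=\C^d$ for all $(x,[\xi])\in\cR$.
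}
\medskip

{\sc Proof.}
Suppose that an assertion fails along a sequence $t\to\infty$. All points and
vectors below depend on $t$. For a sequence $c$ of numbers or vectors put
$$
v(c)=-\lim t^{-1}\log|c|\in[-\infty,+\infty].
$$
Only countably many sequences occur. After passing to a subsequence we may
therefore assume that these limits exist and that the bounded sequences
converge. Call a sequence {\it negligible} if it is $O(e^{-\varepsilon t})$ for
some $\varepsilon>0$. It stays negligible after division by a sequence with
$v=0$.

We choose lifts $x=(z,w)$ with bounded real coordinates $(p,q)$. Then
$$
|c_n|=\exp\bigl(-tB(n)-2t\langle n,\widehat B(p_1,\dots,p_{g-1})\rangle\bigr),
$$
so $h(n)=v(c_n)$ is the sum of $B(n)$ and an affine function. The points $w_n$
converge to points $w_n^0$ that are distinct on $E$. They all lie in one
horizontal strip, in which $\vartheta$ and its derivatives are bounded.

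Consequently, in~(2) and in its derivatives the terms with $|n|\geq C$
contribute $O(e^{-Kt})$, where $K\to\infty$ as $C\to\infty$. Hence, even after
such a series is multiplied by a factor with finite $v$, its terms with $v>0$
have negligible sum.

\smallskip
(a) Let $S$ be the set on which $h$ attains its minimum. By Lemma~3 it is
affinely independent, so $|S|\leq g<d$. By Lemma~2 the vectors
$\vartheta(w_n^0)$, $n\in S$, are linearly independent. Therefore
$$
v(\Theta(x))=\min h<\infty \eqno{(3)}
$$
for every sequence $x$. This proves~(a).

\smallskip
In cases (b) and (c) there are rows $s$ of norm~1 that annihilate the space in
question. Put $\sigma=s\vartheta$, and let $\sigma_0\neq0$ be the limit of
these sections. Write $\hat n=(n,1)\in\Q^g$. Since $s$ annihilates $T(x)$,
$$
\sum_nc_n\,k(\hat n)\,\sigma(w_n)=0\quad
\hbox{for every linear form $k$ on $\C^g$}, \eqno{(4)}
$$
$$
\sum_nc_n\,\sigma'(w_n)=0. \eqno{(5)}
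$$

\smallskip
(b) Let $y=(\tilde z,\tilde w)$ and $\Theta(x)=\lambda\Theta(y)$. Write the
expansion of $\lambda\Theta(y)$ as $\sum\tilde c_n\vartheta(\tilde w_n)$.
By~(3), $v(\lambda)$ is finite and $\min v(c_n)=\min v(\tilde c_n)$. Multiply
all $c_n$ and $\tilde c_n$ by a common factor so that this minimum is~0. Let
$S$ and $\tilde S$ be the two sets on which it is attained. Both are nonempty
and affinely independent.

The limit of $\tilde w-w$ is $\beta(p,q)$ for an admissible point $(p,q)$.
Hence the points $w_n^0$, $n\in S$, and $\tilde w_n^0$, $n\in\tilde S$, are all
distinct on $E$. Let $\Sigma$ be their sum. Divide the equality
$\Theta(x)=\lambda\Theta(y)$ by the largest of the numbers $|c_n|$, $n\in S$,
and $|\tilde c_n|$, $n\in\tilde S$. In the limit we obtain a relation on
$\Sigma$:
$$
\sum_{n\in S}a_n\vartheta(w_n^0)-\sum_{n\in\tilde S}\tilde a_n\vartheta(\tilde w_n^0)=0.
$$

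In~(4) take $k$ equal to 1 at one of the points $\hat n$, $n\in S$, and to 0 at
the others. We see that $\sigma(w_n)$ is negligible for each $n\in S$. The same
argument applies to $\tilde S$. Thus $\sigma_0$ vanishes on $\Sigma$, and
Lemma~2 gives
$$
\sum_{n\in S}a_n\sigma_0'(w_n^0)=c\,|S|\neq0.
$$
But this sum is zero by~(5), a contradiction.

\smallskip
(c) Let $\partial_\xi\Theta(x)=\alpha\Theta(x)$. Scale $(\xi,\alpha)$ so that
the largest of $|\xi_1|,\dots,|\xi_g|,|\alpha|$ equals~1. Put $b=\xi_g$ and
$$
\ell(u)=2\pi i(\xi_1u_1+\dots+\xi_{g-1}u_{g-1})-\alpha u_g .
$$
Then
$$
\sum_nc_n\bigl(\ell(\hat n)\vartheta(w_n)+b\,\vartheta'(w_n)\bigr)=0.\eqno{(6)}
$$
Put $y_n=c_n(\ell(\hat n)\sigma(w_n)+b\sigma'(w_n))$. By~(6), and because $s$
annihilates the vectors $(\partial_\xi-\alpha)\partial_j\Theta(x)$, we have
$$
\sum_nk(\hat n)\,y_n=0\quad\hbox{for every linear form $k$}, \eqno{(7)}
$$
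$$
\sum_nc_n\bigl(\ell(\hat n)\sigma'(w_n)+b\,\sigma''(w_n)\bigr)=0. \eqno{(8)}
$$

For $u\in\Q^g$ let $\nu(u)=\min\{v(\ell(u)),v(b)\}$. This number does not
change when $u$ is multiplied by a nonzero rational, and
$\nu(u+u')\geq\min\{\nu(u),\nu(u')\}$. Hence $\nu$ takes finitely many values
$$
v(b)=\nu_1>\nu_2>\dots>\nu_r=0,
$$
and the sets $F_j=\{\nu\geq\nu_j\}$ are subspaces
$F_1\subset\dots\subset F_r=\Q^g$. We allow $F_1=0$ and $\nu_1=\infty$. Choose
a decomposition $\Q^g=G_1\oplus\dots\oplus G_r$ with
$F_j=G_1\oplus\dots\oplus G_j$, and let $\pi_j$ be the projection onto $G_j$.

The function $h(n)+\nu(\hat n)$ attains a finite minimum on a finite set $S$.
Multiply all $c_n$ by a common factor so that this minimum is~0. Put
$$
S_j=\{n\in S:\ \nu(\hat n)=\nu_j\}.
$$
These sets satisfy the hypotheses of Lemma~3. The coefficients in~(6) behave as
follows:
\begin{itemize}
\item for $n\notin S$, both $c_n\ell(\hat n)$ and $c_nb$ are negligible;
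\item for $n\in S\setminus S_1$, we have $v(c_n\ell(\hat n))=0$, and $c_nb$ is
negligible;
\item for $n\in S_1$, we have $v(c_n\ell(\hat n))\geq0$ and $v(c_nb)=0$.
\end{itemize}
Divide~(6) by the largest absolute value of its coefficients with $n\in S$. In
the limit we obtain a relation $\{l_P\}$ on the divisor
$$
\Sigma=2\sum_{n\in S_1}w_n^0+\sum_{n\in S\setminus S_1}w_n^0 ,
$$
and (8) gives $\sum_Pl_P(\sigma_0')=0$. By Lemma~2, we reach a contradiction
once we show that $\sigma_0$ vanishes on $\Sigma$. This takes three steps.

First, let $n_0\in S_1$. Since $S_1$ is affinely independent, there is a
rational linear form $k_0$ on $F_1$ that equals 1 at $\hat n_0$ and 0 at the
other points $\hat n$, $n\in S_1$. In~(4) take $k=b\,k_0\circ\pi_1$. For
$n\notin S_1$ we have $v(c_nb)=h(n)+\nu_1>0$. Hence $c_{n_0}b\,\sigma(w_{n_0})$
is negligible. Thus $\sigma(w_n)$ is negligible for every $n\in S_1$.

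Second, let $j\geq2$, and in~(4) take $k=\ell\circ\pi_j$. If
$\nu(\hat n)>\nu_j$, then $k(\hat n)=0$. If $\nu(\hat n)<\nu_j$, then
$v(k(\hat n))\geq\nu_j>\nu(\hat n)$. If $\nu(\hat n)=\nu_j$, then
$\hat n-\pi_j\hat n\in F_{j-1}$, so $v(k(\hat n)-\ell(\hat n))>\nu_j$. It
follows that $\sum_{n\in S_j}c_n\ell(\hat n)\sigma(w_n)$ is negligible. Hence
so is $\sum_{n\in S_j}y_n$.

Third, by~(7) the sum $\sum_{n\in S}k(\hat n)y_n$ is negligible for every
rational linear form $k$. By Lemma~3, the affine functions and the
characteristic functions of $S_2,\dots,S_r$ span all functions on $S$. So each
$y_n$, $n\in S$, is negligible. For $n\in S\setminus S_1$ this gives
$\sigma_0(w_n^0)=0$. For $n\in S_1$, together with the first step, it gives
$\sigma_0(w_n^0)=\sigma_0'(w_n^0)=0$. Thus $\sigma_0$ vanishes on $\Sigma$.
\hfill$\square$

\medskip
{\sc Proof of Theorem~3.}
The moduli space of polarized abelian varieties of our type is irreducible~[8].
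The first two assertions are Zariski open conditions on it, so they follow from
Lemma~4. From now on we consider only those $Z$ for which $|L|$ has no base
points. Let $\cP^*\subset\cP$ be the set where $T(x,y)\neq\C^d$. It is Zariski
closed in the complement of the diagonal of $A\times A$.

Every point $(p,q)$ with $p_g=1/2$ is admissible. By Lemma~4 and compactness,
there is a nonempty open set ${\cal U}$ of matrices $Z$, in the classical
topology, for which $\cP^*$ contains no pair with $p_g(y-x)=1/2$.

Now fix $(p,q)\in\Q^{2g}\setminus\Z^{2g}$. The matrices $Z$ for which $\cP^*$
contains a pair with $y-x=Zp+Dq$ form a closed analytic set. We claim that this
set is proper. If one of the numbers $p_1,\dots,p_g,q_g$ is not an integer,
then $(p,q)$ is admissible and Lemma~4 applies. Otherwise $q_j\notin\Z$ for
some $j<g$. Replace the lattice vectors $Ze_j,e_j$ by $e_j,-Ze_j$. This
symplectic change of basis induces an automorphism of the Siegel space and
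exchanges $p_j$ and $q_j$ up to sign. It changes $L$ only by a translation,
which does not affect the differences $y-x$. So we are back in the previous
case.

Take $Z\in{\cal U}$ outside all these countably many analytic sets and such
that $A_Z$ is simple. Suppose that $\cP^*$ contains an irreducible curve, and
let $\Gamma$ be its closure in $A\times A$. If $y-x$ is not constant on
$\Gamma$, then by Lemma~1(a) some point of $\Gamma$ has $p_g(y-x)=1/2$. This
point is off the diagonal, so it lies in $\cP^*$, contrary to
$Z\in{\cal U}$. If $y-x$ is constant, then it is a nonzero torsion point by
Lemma~1(b), which is also contrary to the choice of $Z$.

Thus $\cP^*$ is finite for a dense set of $Z\in{\cal U}$. Finiteness of $\cP^*$
is a constructible condition on the moduli space, so it holds for a general
$(A,L)$. \hfill$\square$

\medskip
{\sc Proof of Theorem~2.}
Locally $\cP$ is given by the $d$ equations $\Theta(x)-\lambda\Theta(y)=0$ in
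the $2g+1$ unknowns $x,y,\lambda$. The image of their differential is $T(x,y)$.
Likewise, after one coordinate of $\xi$ is set equal to~1, the set $\cR$ is
given by the $d$ equations $(\partial_\xi-\alpha)\Theta(x)=0$ in the $2g$
unknowns $x,\xi,\alpha$. The image of their differential is $T(x,\xi)$. The
assertions on $\cP$ and $\cR$ now follow from Theorem~3.

Let $g\geq3$ and $d\leq2g+1$. The ramification locus is the projection of
$\cR$, so its dimension is at most $2g-d$. The map $\varphi$ is an embedding
outside the closure of the union of the projections of $\cP$ and $\cR$, and
this set has dimension at most $2g+1-d$. The opposite inequalities are
[3, Theorem~1]: for any finite morphism of an abelian variety of dimension
$g\geq3$ to $\PP^{d-1}$, the ramification locus has dimension at least $2g-d$,
and a closed set outside which the morphism is an embedding has dimension at
least $2g+1-d$. \hfill$\square$

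\medskip
We pass to hypersurfaces. Let $M_0$ be the set of pairs $(Z,s)$ such that
Theorem~3 holds for $A_Z$ and the hypersurface $X=\{s\Theta=0\}$ is smooth. It
is open, and it is nonempty by Bertini's theorem. On $X$ all components of
$$
\Psi=(\Theta,\ s\partial_1\Theta,\dots,s\partial_g\Theta)
$$
have the same factor of automorphy~(1), and $\Psi$ defines the canonical map.

\medskip
{\bf Lemma~5.} {\sl
Let $(p,q)\in\Q^{2g}\setminus\Z^{2g}$ and $a=Zp+Dq$. There is no holomorphic
map $x=x(Z,s)$ on a ball $M\subset M_0$ such that $x$ and $x+a$ lie on $X$ and
have the same canonical image.
}
\medskip

{\sc Proof.}
Suppose that such a map exists. Put
$$
\Theta^a(x)=\exp\bigl(\pi i\langle p,Zp\rangle+2\pi i\langle p,x+Dq\rangle\bigr)
\Theta(x+a).
$$
This function is obtained from the series for $\Theta$ by replacing $m$ with
$m+p$ and $x$ with $x+Dq$ in each term. Its factors of automorphy differ from
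those of $\Theta$ by roots of unity of bounded order. By assumption, there is a
holomorphic function $\lambda$ on $M$ such that
$$
\Theta(x)=\lambda\Theta^a(x),\quad s\Theta(x)=0,\quad
s\partial_j\Theta(x)=\lambda s\partial_j\Theta^a(x).
$$
For fixed $Z$, some power of the ratio of $\Theta$ to $\Theta^a$ is a
holomorphic function on the compact set
$\{x\in A:\varphi(x)=\varphi(x+a)\}$, and so takes finitely many values. Hence
$\lambda$ depends only on $Z$. On the other hand, $x$ is not constant in $s$
for any $Z$, because $s\Theta(x)=0$ and $\Theta(x)\neq0$.

For a row $u$ define functions of $\zeta\in\C^g$, depending on $(Z,s)\in M$, by
$$
G_u(\zeta)=u\Theta^a(x+\zeta),\qquad F_u(\zeta)=u\Theta(x+\zeta)-\lambda G_u(\zeta).
$$
We write $F_u^{(j)}$ for the homogeneous part of degree $j$ in $\zeta$. For a
symmetric matrix $Q$, let $\delta_Q$ be the derivative with respect to $Z$ in
the direction $4\pi iQ$, and put $Q(\partial)=\sum Q_{jk}\partial_j\partial_k$.
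Both $\Theta$ and $\Theta^a$ satisfy the heat equation. Therefore, for fixed
$s$ and $u$,
$$
\delta_QF_u=Q(\partial)F_u+\partial_\eta F_u-(\delta_Q\lambda)\,G_u,
\qquad\eta=\delta_Qx. \eqno{(9)}
$$

We shall use the following remark. If all second derivatives of a nonzero cubic
form are multiples of a linear form $\omega$, then this cubic is $c\,\omega^3$
with $c\neq0$. Indeed, its derivative along any vector of $\ker\omega$ is a
quadratic form with zero second derivatives.

The function $F_s$ does not vanish identically on $M\times\C^g$. Otherwise
$\Theta=\lambda\Theta^a$ identically. Comparing the exponents in the two series
then gives $p\in\Z^g$. Comparing the coefficients shows that
$\exp(2\pi i\langle m,Dq\rangle)$ is constant for $m\in D^{-1}\Z^g$, that is,
$q\in\Z^g$.

After shrinking $M$ we may thus assume that $F_s$ has constant order $\mu$ at
$\zeta=0$, with $2\leq\mu<\infty$. For $u=s$ the left-hand side of~(9) has order
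at least $\mu$. Since $X$ is smooth at $x+a$, the function $G_s$ has order
exactly~1. Let $\omega=G_s^{(1)}$.

If $\mu=2$, the constant terms in~(9) give $Q(\partial)F_s^{(2)}=0$ for all $Q$,
which is impossible. If $\mu\geq4$, the linear terms give $\delta_Q\lambda=0$.
Then the terms of degree $\mu-2$ give $Q(\partial)F_s^{(\mu)}=0$ for all $Q$,
which is again impossible. So $\mu=3$ and
$Q(\partial)F_s^{(3)}=(\delta_Q\lambda)\,\omega$. By the remark,
$$
\delta_Q\lambda=6c\sum Q_{jk}\omega_j\omega_k,\quad c\neq0. \eqno{(10)}
$$
Thus $d\lambda\neq0$, and the line $\C\omega$ is determined by $d\lambda$. In
particular, this line depends only on $Z$.

Differentiate $F_s$ with respect to $s$ in a direction $u$. Since $\lambda$
does not depend on $s$, the result is $F_u+\partial_{\dot x}F_s$, and it has
order at least~3. Hence $F_u$ has order at least 2 for every $u$ and at every
point of $M$. So the left-hand side of~(9) has order at least 2 for every $u$.

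Fix a point of $M$ and a row $u$ with $G_u(0)=0$ at this point. The constant
terms in~(9) give $F_u^{(2)}=0$. The linear terms then give
$Q(\partial)F_u^{(3)}=(\delta_Q\lambda)\,G_u^{(1)}$. If $G_u^{(1)}\neq0$, then
by the remark~(10) also holds with $G_u^{(1)}$ in place of $\omega$ and another
constant. In all cases, therefore, $G_u^{(1)}\in\C\omega$.

Take $\xi\neq0$ in the kernel of $\omega$, depending only on $Z$. We have shown
that $u\,\partial_\xi\Theta^a(x)=0$ whenever $u\,\Theta^a(x)=0$. This means that
$(x+a,[\xi])\in\cR$ for all $s$. As $x$ is not constant in $s$, the algebraic
set $\{y\in A:(y,[\xi])\in\cR\}$ contains a curve. For simple $A_Z$ this
contradicts Lemma~1(c). \hfill$\square$

\medskip
{\sc Proof of Theorem~1.}
The condition that the canonical map be an embedding is Zariski open in the
family of smooth hypersurfaces. So it suffices to find one such pair $(A,X)$ of
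each type.

We begin with the type $(1,\dots,1,d)$. Suppose that $\Psi$ is not an embedding
at any point of $M_0$. Consider the two analytic spaces over $M_0$ that consist
of the pairs of points identified by $\Psi$ and of the tangent directions killed
by its differential. Their images cover $M_0$. By Sard's theorem, one of the two
spaces has a holomorphic section over a ball $M\subset M_0$. We thus have one of
the following collections $\gamma$ of holomorphic functions on $M$:

\smallskip
(I) $\gamma=(x,y,\lambda)$, where $x\neq y$ in $A$. In this case put
$$
\Delta(\zeta)=\Theta(x+\zeta)-\lambda\Theta(y+\zeta),\qquad \kappa=y-x.
$$

(II) $\gamma=(x,\xi,\alpha)$, where one coordinate of $\xi$ equals~1. In this
case put
$$
\Delta(\zeta)=(\partial_\xi-\alpha)\Theta(x+\zeta),\qquad \kappa=\xi.
$$
In both cases the failure of $\Psi$ to be an embedding is expressed by
$$
\Delta(0)=0,\qquad s\Theta(x)=0,\qquad s\,\partial_j\Delta(0)=0,\quad j=1,\dots,g.
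\eqno{(11)}
$$
Shrink $M$ so that the maps $s\mapsto\gamma$ and $s\mapsto\kappa$ have constant
ranks $\rho$ and $\rho'$. We claim that $\rho'<\rho$.

Fix $Z$. Let $N\subset\C^d$ be spanned by $\Theta(x)$ and the vectors
$\partial_j\Delta(0)$. Differentiating~(11), we see that every vector $\dot s$
in the kernel of the differential of $s\mapsto\gamma$ annihilates $N$. Hence
$$
\rho\geq\dim N\geq1 .
$$
In particular, $\gamma$ takes infinitely many values in $\cP$ or in $\cR$. By
Theorem~3 we can choose $s$ so that $T(x,y)=\C^d$ in case~(I), or
$T(x,\xi)=\C^d$ in case~(II).

Let ${\cal T}$ be the space of solutions $\dot\gamma$ of the linearization of
the equation $\Delta(0)=0$. As in the proof of Theorem~2, its dimension is
$2g+1-d$ in case~(I) and $2g-d$ in case~(II). Since $d\geq g+1$, we have
$\dim{\cal T}\leq g$.

The space ${\cal T}$ contains the image of the differential of
$s\mapsto\gamma$, which has dimension $\rho$. It also contains the subspace
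${\cal T}_0$ defined by $\dot\kappa=0$. This subspace is isomorphic to the
kernel of the surjection
$$
\C^g\oplus\C\to N,\qquad(\eta,c)\mapsto\partial_\eta\Delta(0)-c\,\Theta(x),
$$
so $\dim{\cal T}_0=g+1-\dim N$. Thus
$$
\rho+\dim{\cal T}_0\geq g+1>\dim{\cal T},
$$
and the two subspaces have a nonzero common vector. This proves that
$\rho'<\rho$.

The collection $\gamma$ is determined by $x$ and $\kappa$. Therefore, for each
$Z$, the point $x$ is not constant on any level set of $s\mapsto\kappa$. Let
$A_Z$ be simple. In case~(II) we obtain a curve of points $x$ with
$(x,[\xi])\in\cR$ and $\xi$ fixed, contrary to Lemma~1(c). In case~(I),
Lemma~1(b) shows that $y-x$ is a torsion point for all $(Z,s)\in M$ with $A_Z$
simple. By Baire's theorem, one of the countably many analytic sets
$\{y-x=Zp+Dq\}$, $(p,q)\in\Q^{2g}$, is then the whole of $M$. Here
$(p,q)\notin\Z^{2g}$, because $x\neq y$ in $A$. This contradicts Lemma~5, and
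the theorem holds for the type $(1,\dots,1,d)$.

Finally, consider a type $(d_1,\dots,d_g)$ with $d_g\geq g+1$. Take a
canonically embedded hypersurface $X'\subset A'=A_Z$ of type $(1,\dots,1,d_g)$
whose line bundle $L'$ has no base points. Let
$$
\pi:A=\C^g/(Z\Z^g+{\rm diag}(d_1,\dots,d_g)\Z^g)\longrightarrow A'
$$
be the natural isogeny. Then $L=\pi^*L'$ has type $(d_1,\dots,d_g)$, and
$X=\pi^{-1}(X')$ is smooth and \'etale over $X'$. The canonical forms pulled
back from $X'$ separate all tangent vectors of $X$, and all points in different
fibers of $\pi$.

It remains to separate $x$ from $x+a$, where $0\neq a\in\ker\pi$. Choose a
character $\chi$ of $\ker\pi$ with $\chi(a)\neq1$. The sections of $L$ that
transform by $\chi$ are the sections of a twist of $L'$ by an element of
${\rm Pic}^0(A')$. This twist is a translate of $L'$, so it has no base points.
Hence there are an invariant section $f_0$ of $L$ and a section $f_1$ that
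transforms by $\chi$, both nonzero at $x$. The ratio $f_1/f_0$ takes different
values at $x$ and $x+a$. Since $K_X=L|_X$, the canonical map of $X$ is an
embedding.

The necessity of the condition $d\geq g+1$ for $g\geq3$ is the result of~[1]
quoted in the Introduction. \hfill$\square$

\bigskip
{\bf References.}

[1] Catanese~F., Cesarano~L. Canonical maps of general hypersurfaces in Abelian
varieties. Electron. Res. Arch., Vol. 29 (2021), N. 6, 4315--4325.

[2] Cesarano~L. Canonical surfaces and hypersurfaces in abelian varieties.
Preprint (2018).

[3] Debarre~O., Hulek~K., Spandaw~J. Very ample linear systems on abelian
varieties. Math. Ann., Vol. 300 (1994), N. 2, 181--202. (Statements are
numbered as in arXiv:alg-geom/9306004.)

[4] Iyer~J.~N. Linear systems on abelian varieties of dimension $2g+1$. Proc.
Amer. Math. Soc., Vol. 130 (2002), N. 4, 959--962.

[5] Mironov~A.~E. Commutative rings of differential operators corresponding to
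multidimensional algebraic varieties. arXiv preprint (2002).

[6] Nakayashiki~A. Commuting partial differential operators and vector bundles
over abelian varieties. Amer. J. Math., Vol. 116 (1994), 65--100.

[7] Andreotti~A., Mayer~A.~L. On period relations for abelian integrals on
algebraic curves. Ann. Scuola Norm. Sup. Pisa (3), Vol. 21 (1967), 189--238.

[8] Birkenhake~Ch., Lange~H. Complex Abelian Varieties. Second edition.
Springer, Berlin, 2004.

\end{document}
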